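\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pb}[Tm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\sqm}{\operatorname{sq}_-}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Poles and missed nodes]
{Poles and missed nodes in boundary Nevanlinna--Pick interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We give a short proof of the Bolotnikov--Kheifets parametrization of the
solutions to the boundary Nevanlinna--Pick problem for generalized Schur
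functions. It rests on one formula: the number of negative squares of
Potapov's kernel equals the number of poles of the function plus the
number of interpolation nodes it misses.
\end{quote}

\section{Introduction}

Let $\cS_0$ be the Schur class, that is, the closed unit ball of
$H^\infty$ on the unit disk $\D$. A {\em generalized Schur function} is a
quotient $w=S/B$, where $S\in\cS_0$ and $B$ is a finite Blaschke product
having no zeros in common with $S$. We write $\nu(w)=\deg B$ for the
number of its poles, and $\cS_k$ for the class of such functions with
$\nu(w)=k$. The theorem of Krein and Langer \cite{KL} describes these
classes by means of kernels: {\em a function $w$ meromorphic in $\D$ lies
in $\cS_k$ if and only if the kernel
\[
K_w(z,\zeta)=\frac{1-\overline{w(\zeta)}w(z)}{1-\bar\zeta z}
\qquad (z,\zeta\in\rho(w))
\]
satisfies $\sqm K_w=k$.} Here $\rho(w)$ is the disk with the poles of $w$
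removed. For a Hermitian kernel $K$ on a set, $\sqm K$ is the supremum of
the numbers of negative eigenvalues of the matrices
$[K(z_j,z_i)]_{i,j=1}^p$ taken at distinct points $z_1,\ldots,z_p$. We
call these the {\em matrices of $K$}.

Boundary interpolation prescribes the nontangential limits
\[
w(t)=\lim_{z\to t}w(z),\qquad d_w(t)=\lim_{z\to t}K_w(z,z)
\]
at points $t$ of the unit circle $\T$. Throughout the paper we fix
distinct nodes $t_1,\ldots,t_n\in\T$, values $w_1,\ldots,w_n\in\T$ and
real numbers $\gamma_1,\ldots,\gamma_n$. Their {\em Pick matrix} $P$ has
the entries
\[
P_{ii}=\gamma_i,\qquad
P_{ij}=\frac{1-\overline{w}_iw_j}{1-\bar t_it_j}\quad(i\ne j),
\]
and $\kappa$ denotes the number of negative eigenvalues of $P$. We say
that $w$ {\em misses} the node $t_i$ unless
\begin{equation}\label{cond}
w(t_i)=w_i\quad\mbox{and}\quad d_w(t_i)\le\gamma_i,
\end{equation}
and we let $m(w)$ be the number of missed nodes. Bolotnikov and Kheifets
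\cite[Problems 1.3, 1.4, 1.6]{BK} studied three problems with these data.

\begin{Pb}\label{P1}
Describe the $w\in\cS_\kappa$ with $w(t_i)=w_i$ and $d_w(t_i)=\gamma_i$
for all $i$.
\end{Pb}

\begin{Pb}\label{P2}
Describe the $w\in\cS_\kappa$ that miss no node.
\end{Pb}

\begin{Pb}\label{P3}
Describe the $w$ that lie in $\cS_{\kappa'}$ for some $\kappa'\le\kappa$
and miss at most $\kappa-\kappa'$ nodes. Equivalently, describe the
generalized Schur functions with $\nu(w)+m(w)\le\kappa$.
\end{Pb}

We shall see that $\nu(w)+m(w)$ is never less than $\kappa$, so ``at
most'' may be replaced by ``exactly'' in Problem \ref{P3}.

For $\kappa=0$ the last two problems coincide and the theory is
classical. It is developed by Potapov's method in \cite{Kov}, through
moment problems in \cite{SarNP}, and by Julia--Nevanlinna reduction in
\cite{AY}. For arbitrary $\kappa$ and invertible $P$, the rational
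solutions of Problem \ref{P1} are found in \cite[Chapter 21]{BGR}. It was
discovered in \cite{BK} that Problem \ref{P3} is the one whose solutions
depend on a free Schur class parameter. Our purpose is to give a short
proof of this result.

\section{Main results}

Put
\[
T=\operatorname{diag}(t_1,\ldots,t_n),\quad
N=\begin{bmatrix}C\\E\end{bmatrix}
=\begin{bmatrix}w_1&\ldots&w_n\\1&\ldots&1\end{bmatrix},\quad
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
A comparison of entries gives the Stein identity
\begin{equation}\label{stein}
N^*JN=T^*PT-P.
\end{equation}
When $P$ is invertible, we fix a point $\mu\in\T$ that is not a node and
define
\begin{equation}\label{theta}
\Theta(z)=I_2+(z-\mu)N(zI-T)^{-1}P^{-1}(I-\mu T^*)^{-1}N^*J,
\end{equation}
\[
\bT_\Theta[\cE]=\frac{\Theta_{11}\cE+\Theta_{12}}{\Theta_{21}\cE+\Theta_{22}}.
\]
The first assertion below is the main theorem of Bolotnikov and Kheifets
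\cite[Theorem 2.2]{BK}. The second extends it to parameters with poles.

\begin{Tm}\label{T1}
Let $P$ be invertible. The solutions of Problem \ref{P3} are exactly the
functions $\bT_\Theta[\cE]$ with $\cE\in\cS_0$. More generally,
$\bT_\Theta$ maps the set of all generalized Schur functions bijectively
onto itself, and
\begin{equation}\label{balance}
\nu(w)+m(w)=\kappa+\nu(\cE)\qquad\mbox{for}\quad w=\bT_\Theta[\cE].
\end{equation}
\end{Tm}

For any $w$ meromorphic in $\D$, we use the data to extend $K_w$ to a
Hermitian kernel $\bK_w$ on $\rho(w)\cup\{t_1,\ldots,t_n\}$:
\[
\bK_w(t_j,t_i)=P_{ij},\qquad
\bK_w(z,t_i)=F_i(z):=\frac{1-\overline{w}_iw(z)}{1-\bar t_iz}
\quad(z\in\rho(w)).
\]
This is the kernel of Potapov's Fundamental Matrix Inequality, written in
scalar form. The next theorem, in which $P$ may be singular, is the key
step.

\begin{Tm}\label{T2}
For every generalized Schur function $w$,
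\begin{equation}\label{index}
\sqm\bK_w=\nu(w)+m(w).
\end{equation}
\end{Tm}

Since $P$ is a matrix of $\bK_w$, it follows that $\nu(w)+m(w)\ge\kappa$,
and that
\begin{equation}\label{fmi}
w\ \mbox{solves Problem \ref{P3}}\quad\Longleftrightarrow\quad
\sqm\bK_w=\kappa.
\end{equation}
From here a single Schur complement leads to Theorem \ref{T1}.

Let us compare this with the earlier proof. The equivalence \eqref{fmi}
is \cite[Theorem 4.2]{BK}, but there the implication from right to left
is deduced from the parametrization. To show that $\bT_\Theta[\cE]$ is a
solution, Bolotnikov and Kheifets first analyze six types of boundary
behavior of $\cE$. They then count negative squares using a factorization
of $\Theta$, an inertia lemma, and the solution of an auxiliary definite
boundary problem in both its nondegenerate and degenerate forms
\cite[Sections 3, 5, 6]{BK}. Smith's half-plane version \cite{Sm} follows
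the same plan, and we know of no other proof. Here all these steps are
replaced by one observation: if $t_i$ is missed, the difference of the
kernel vectors at $rt_i$ and $t_i$ is negative for $r$ near $1$, and
after normalization it becomes orthogonal to the other negative
directions as $r\to1$. Apart from linear algebra, we quote only the
theorems of Krein--Langer and Carath\'eodory--Julia.

The other ingredients are not new. The inequality $\le$ in \eqref{index}
and the Schur complement step follow \cite[Section 4]{BK}, and the
identities of Lemma \ref{L2} are standard (see \cite{BGR,BK,Bol}). We
include their proofs. Letting a point approach a node is also how the
Fundamental Matrix Inequality yields interpolation conditions when
$\kappa=0$ (cf.\ \cite{Kov}). Formula \eqref{index} is a boundary
counterpart of a theorem of Bolotnikov, Kheifets and Rodman \cite{BKR},
in which negative squares count poles and jumps inside the disk. For
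interior nodes, parameters with poles are treated in \cite{Bol}.

Two further theorems deal with Problems \ref{P1} and \ref{P2} and with
singular $P$. Neither is used in the proof of Theorem \ref{T1}. For
$t,\omega\in\T$, put
\[
D_w(t,\omega)=\begin{cases}
d_w(t)&\mbox{if $w(t)$ exists and equals $\omega$},\\
+\infty&\mbox{otherwise}.\end{cases}
\]
Thus $w$ misses $t_i$ exactly when $D_w(t_i,w_i)>\gamma_i$. For
invertible $P$, write $P^{-1}=[\tp_{ij}]$ and
\begin{equation}\label{dual}
\widetilde N=
\begin{bmatrix}\tc_1&\ldots&\tc_n\\ \te_1&\ldots&\te_n\end{bmatrix}
=N(\mu I-T)^{-1}P^{-1}(I-\mu T^*).
\end{equation}
We check in Section 5 that $|\tc_i|=|\te_i|\ne0$, so that
$\eta_i:=\tc_i/\te_i\in\T$.

\begin{Tm}\label{T3}
Let $P$ be invertible, $\cE\in\cS_0$ and $w=\bT_\Theta[\cE]$. Set
$s_i=\tp_{ii}+|\te_i|^2D_\cE(t_i,\eta_i)$. Then
\begin{equation}\label{local}
D_w(t_i,w_i)=\gamma_i-\frac1{s_i},
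\end{equation}
where the right side means $\gamma_i$ if $s_i=+\infty$ and $+\infty$ if
$s_i=0$. Consequently:
\begin{enumerate}
\item $w$ misses $t_i$ if and only if $s_i\le0$. The number $\ell$ of
such indices is at most $\kappa$, and $w\in\cS_{\kappa-\ell}$.
\item $w$ solves Problem \ref{P2} if and only if all $s_i>0$, and Problem
\ref{P1} if and only if all $s_i=+\infty$.
\item If $s_i=\tp_{ii}=0$, then $w$ is a quotient of finite Blaschke
products, $d_w(t_i)$ is finite and $w(t_i)\ne w_i$.
\end{enumerate}
\end{Tm}

This recovers Theorems 2.3 and 2.5--2.7 of \cite{BK}, where \eqref{local}
is obtained for finite nonzero $s_i$. The conditions
${\bf C}_1\vee{\bf C}_2$, ${\bf C}_3$, ${\bf C}_4$ and
${\bf C}_5\vee{\bf C}_6$ of that paper read $s_i=+\infty$,
$0<s_i<\infty$, $s_i<0$ and $s_i=0$, respectively.

\begin{Tm}\label{T4}
If $P$ is singular, Problem \ref{P3} has exactly one solution. It is a
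quotient $w=B_1/B_2$ of finite Blaschke products without common zeros,
and
\begin{equation}\label{degree}
\deg B_1+\deg B_2\le\rank P.
\end{equation}
It solves Problem \ref{P2} if and only if $\deg B_2=\kappa$, and Problem
\ref{P1} if and only if equality holds in \eqref{degree}.
\end{Tm}

This is a corrected form of \cite[Theorem 2.1]{BK}, which asserts that
\eqref{degree} is always an equality. The inequality can be strict.

Section 3 collects two preliminary lemmas, and Section 4 proves Theorems
\ref{T2} and \ref{T1}. Theorems \ref{T3} and \ref{T4} are proved in
Sections 5 and 6. Section 7 has two examples, the second with strict
inequality in \eqref{degree}.

\section{Some preliminaries}

We use the Carath\'eodory--Julia theorem \cite[Chapter VI]{Sar} in the
following form. {\em For $S\in\cS_0$ and $t\in\T$, the limit $d_S(t)$
exists in $[0,+\infty]$, and it is zero only if $S$ is a unimodular
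constant. If it is finite, then $S(t)$ exists, $|S(t)|=1$, and
$(1-\overline{S(t)}S(rt))/(1-r)\to d_S(t)$ as $r\uparrow1$.}

\begin{La}\label{L1}
Let $w$ be a generalized Schur function and let $t,\omega\in\T$.
\begin{enumerate}
\item The function $w$ is bounded near $\T$, and $d_w(t)$ exists in
$(-\infty,+\infty]$. If $d_w(t)$ is finite, then $w(t)$ exists.
\item As $r\uparrow1$, the quotient $(1-\bar\omega w(rt))/(1-r)$ tends to
$D_w(t,\omega)$ in the Riemann sphere.
\end{enumerate}
\end{La}

\begin{proof}
Write $w=S/B$. Then
\begin{equation}\label{SB}
\overline{B(\zeta)}B(z)K_w(z,\zeta)=K_S(z,\zeta)-K_B(z,\zeta).
\end{equation}
Since $B$ is analytic and unimodular on $\T$, the limit $d_B(t)$ is
finite and $d_w(t)=d_S(t)-d_B(t)$. This gives (1).

If $d_w(t)=+\infty$, then (2) follows from $|1-\bar\omega w|\ge1-|w|$.
If $d_w(t)$ is finite and $w(t)\ne\omega$, then (2) is obvious. In the
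remaining case, divide the identity
\[
1-\overline{w(t)}w(rt)=
\frac{\big(1-\overline{S(t)}S(rt)\big)-\big(1-\overline{B(t)}B(rt)\big)}
{\overline{B(t)}B(rt)}
\]
by $1-r$ and let $r\uparrow1$.
\end{proof}

Part (2) is needed only in Section 5. Now let $P$ be invertible, and put
\[
R(z)=(zI-T)^{-1}(\mu I-T)P^{-1}(I-\mu T^*)^{-1}N^*J.
\]
By the resolvent identity, \eqref{theta} can be written as
\begin{equation}\label{X}
\Theta(z)=I_2+NX(z),\quad
X(z):=R(\mu)-R(z)=(z-\mu)(\mu I-T)^{-1}R(z).
\end{equation}

\begin{La}\label{L2}
If $z$ and $\zeta$ are not nodes, then
\begin{align}
N^*J\Theta(z)&=(I-zT^*)PR(z),\label{id1}\\
J-\Theta(\zeta)^*J\Theta(z)&=(1-\bar\zeta z)R(\zeta)^*PR(z).\label{id2}
\end{align}
\end{La}

\begin{proof}
The definition of $R$ gives
\[
N^*J=(I-\mu T^*)PR(\mu)\quad\mbox{and}\quad TX(z)=\mu R(\mu)-zR(z).
\]
Hence, by \eqref{stein},
\[
N^*J\Theta(z)=(I-\mu T^*)PR(\mu)+T^*P\big(\mu R(\mu)-zR(z)\big)
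-P\big(R(\mu)-R(z)\big),
\]
which is \eqref{id1}. Next, $\Theta(\zeta)^*J\Theta(z)-J$ is the sum of
the two terms
\begin{align*}
JNX(z)&=R(\mu)^*P(I-\bar\mu T)X(z)=-(1-\bar\mu z)R(\mu)^*PR(z),\\
X(\zeta)^*N^*J\Theta(z)&=\big((I-\bar zT)X(\zeta)\big)^*PR(z)\\
&=(1-\bar\mu z)R(\mu)^*PR(z)-(1-\bar\zeta z)R(\zeta)^*PR(z).
\end{align*}
Adding them gives \eqref{id2}.
\end{proof}

\section{Negative squares of the kernel $\bK_w$}

In this section we prove Theorem \ref{T2} and deduce Theorem \ref{T1}.
All limits in $r$ are taken as $r\uparrow1$.

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\nu=\nu(w)=\sqm K_w$ and $m=m(w)$.

\smallskip

{\bf Step 1:} $\sqm\bK_w\le\nu+m$.

Take a matrix of $\bK_w$ and delete the rows and columns of the missed
nodes. By interlacing, this removes at most $m$ negative eigenvalues.
Call the resulting matrix $A$. Replacing each remaining node $t_i$ by
$rt_i$ gives a matrix $A_r$ of $K_w$, which has at most $\nu$ negative
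eigenvalues. By \eqref{cond}, the difference $A-\lim A_r$ is diagonal,
with entries $0$ or $\gamma_i-d_w(t_i)\ge0$. So $A$ also has at most
$\nu$ negative eigenvalues.

\smallskip

{\bf Step 2:} $\sqm\bK_w\ge\nu+m$.

Consider the vector space with a basis of symbols $k_z$, one for each
$z\in\rho(w)\cup\{t_1,\ldots,t_n\}$, and with the Hermitian form
$[k_z,k_\zeta]=\bK_w(z,\zeta)$. We must find $\nu+m$ vectors with a
negative definite Gram matrix. Since $\sqm K_w=\nu$, we can fix linear
combinations $x_1,\ldots,x_\nu$ of the $k_z$ with $z\in\rho(w)$ whose Gram
matrix is $-I_\nu$. For each missed node $t_i$, put
\[
y_i=k_{rt_i}-k_{t_i},\qquad q_i=-[y_i,y_i],\qquad
\varepsilon_i=|w(rt_i)-w_i|.
\]
Since $2\operatorname{Re}(1-\overline{w}_iw(rt_i))
=\varepsilon_i^2+1-|w(rt_i)|^2$, we have
\[
q_i=2\operatorname{Re}F_i(rt_i)-K_w(rt_i,rt_i)-\gamma_i
=\frac{\varepsilon_i^2}{1-r}+\big(rK_w(rt_i,rt_i)-\gamma_i\big).
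\]
The last bracket tends to $d_w(t_i)-\gamma_i\in(-\infty,+\infty]$. If
this limit is not positive, then $w(t_i)$ exists by Lemma \ref{L1}(1),
and it differs from $w_i$ because $t_i$ is missed. In that case
$\varepsilon_i^2/(1-r)\to\infty$. So, whatever the sign of the limit,
there is a constant $c>0$ such that
\begin{equation}\label{q}
q_i\ge c+\frac{\varepsilon_i^2}{2(1-r)}
\qquad\mbox{for $r$ close to $1$}.
\end{equation}
Put $u_i=y_i/\sqrt{q_i}$, so that $[u_i,u_i]=-1$.

Let $\zeta$ be a fixed point of $\rho(w)$, or one of the points $t_j$,
$rt_j$ with $j\ne i$. The fractions $\bK_w(rt_i,\zeta)$ and
$\bK_w(t_i,\zeta)$ have bounded numerators that differ by
$O(\varepsilon_i)$. Their denominators are bounded away from zero and
differ by at most $1-r$. Therefore, by \eqref{q},
\[
[u_i,k_\zeta]=\frac{O(\varepsilon_i+1-r)}{\sqrt{q_i}}=O(\sqrt{1-r}).
\]
Hence $[u_i,x_p]\to0$ for every $p$. Since $q_j\ge c$, also
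$[u_i,u_j]\to0$ for $j\ne i$. The Gram matrix of $x_1,\ldots,x_\nu$ and
the $m$ vectors $u_i$ thus tends to $-I_{\nu+m}$, and it is negative
definite for $r$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For meromorphic $w$ and $\cE$, the relation $w=\bT_\Theta[\cE]$ means that
\begin{equation}\label{rel}
\Theta\begin{bmatrix}\cE\\1\end{bmatrix}
=V\begin{bmatrix}w\\1\end{bmatrix}
\qquad\mbox{for some meromorphic } V\not\equiv0.
\end{equation}
If $f$ is a generalized Schur function, the bottom entries of
$\Theta^{\pm1}\left[\begin{smallmatrix}f\\1\end{smallmatrix}\right]$ tend
to $1$ at $\mu$, because $\Theta(\mu)=I_2$ and $f$ is bounded near $\T$.
In particular, they do not vanish identically. So if one of $w$, $\cE$ is
a given generalized Schur function, \eqref{rel} determines the other
uniquely as a meromorphic function.

Assume \eqref{rel}, and introduce the columns
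\[
F(z)=[F_i(z)]_{i=1}^n=-(I-zT^*)^{-1}N^*J\begin{bmatrix}w(z)\\1\end{bmatrix},
\qquad
g(z)=-\frac{R(z)}{V(z)}\begin{bmatrix}\cE(z)\\1\end{bmatrix}.
\]
Applying \eqref{id1} and \eqref{id2} to the vectors in \eqref{rel}, we get
\begin{equation}\label{Fg}
F(z)=Pg(z),\qquad
K_w(z,\zeta)=g(\zeta)^*Pg(z)+\frac{K_\cE(z,\zeta)}{\overline{V(\zeta)}V(z)}.
\end{equation}
Let $z_1,\ldots,z_p\in\D$ avoid the poles of $\cE$ and the zeros of $V$,
and put $G=[g(z_1)\ \ldots\ g(z_p)]$. By \eqref{Fg}, the matrix of
$\bK_w$ at $t_1,\ldots,t_n,z_1,\ldots,z_p$ equals
\begin{equation}\label{cong}
\begin{bmatrix}I&G\\0&I\end{bmatrix}^*
\begin{bmatrix}P&0\\0&M\end{bmatrix}
\begin{bmatrix}I&G\\0&I\end{bmatrix},
\end{equation}
where $M$ is congruent to the matrix of $K_\cE$ at $z_1,\ldots,z_p$.
Excluding a discrete set of points does not change the number of negative
squares of either kernel, since negative eigenvalues persist under small
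perturbations. Thus
\begin{equation}\label{schur}
\sqm\bK_w=\kappa+\sqm K_\cE.
\end{equation}

If $\cE$ is a generalized Schur function, then
$\sqm K_w\le\sqm\bK_w<\infty$ by \eqref{schur}. If $w$ is one, then
$\sqm K_\cE<\infty$ by \eqref{index} and \eqref{schur}. In either case
both are generalized Schur functions by the Krein--Langer theorem, which
proves bijectivity. Now \eqref{index} and \eqref{schur} give
\eqref{balance}. In particular, $\nu(w)+m(w)\le\kappa$ if and only if
$\nu(\cE)=0$.
\end{proof}

\section{Parameters and boundary values}

Here we prove Theorem \ref{T3}. Let $\be_1,\ldots,\be_n$ be the standard
basis of $\C^n$, and write $a^*=\bar a$ for scalars. By \eqref{dual},
$R(z)=(zI-T)^{-1}\widetilde N^*J$, so that
\begin{equation}\label{row}
\be_i^*R(z)=\frac1{z-t_i}\begin{bmatrix}\tc_i^*&-\te_i^*\end{bmatrix}.
\end{equation}

We first check that $|\tc_i|=|\te_i|\ne0$. By \eqref{id2}, we have
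$\Theta^*J\Theta=J$, and hence $\Theta J\Theta^*=J$, on $\T$ away from
the nodes. Multiply the last identity by $|z-t_i|^2$ and let $z\to t_i$
along $\T$. The residue of $\Theta$ at $t_i$ is
$-N\be_i\begin{bmatrix}\tc_i^*&-\te_i^*\end{bmatrix}$, so we get
$|\tc_i|=|\te_i|$. If both numbers were zero, \eqref{row} and \eqref{id1}
would give $\be_i^*P^{-1}(I-zT^*)^{-1}N^*\equiv0$. The second entry of
this row is $\sum_j\tp_{ij}/(1-\bar t_jz)$, so $P^{-1}$ would have a zero
row, which is impossible.

\begin{proof}[Proof of Theorem \ref{T3}]
We keep the notation $V$, $F$ and $g=P^{-1}F$ of Section 4. The row
$h(z)=(z-\mu)E(\mu I-T)^{-1}$ satisfies
\[
h(t_i)\be_i=-1,\qquad h(t_i)P^{-1}\be_i=t_i\te_i,
\]
the latter by \eqref{dual}. By \eqref{X}, the bottom row of \eqref{rel}
reads $V(1+hg)=1$. Computing the $i$-th entry of $Vg$ from \eqref{row},
we therefore obtain
\begin{equation}\label{quot}
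|\te_i|^2\,\frac{1-\bar\eta_i\cE(z)}{1-r}
=-\frac{t_i\te_i\,g_i(z)}{1+h(z)g(z)}\qquad\mbox{at } z=rt_i.
\end{equation}
By Lemma \ref{L1}(2), the left side tends to $s_i-\tp_{ii}$ and
$F_i(rt_i)$ tends to $D_w(t_i,w_i)$, both in the Riemann sphere. Put
$a=D_w(t_i,w_i)-\gamma_i$.

If $a$ is finite, then $F(rt_i)\to P\be_i+a\be_i$, and so
$g(rt_i)\to\be_i+aP^{-1}\be_i$. Thus $g_i\to1+a\tp_{ii}$ and
$1+hg\to at_i\te_i$. By \eqref{quot}, $s_i=-1/a$ if $a\ne0$, and
$s_i=+\infty$ if $a=0$.

If $a=+\infty$, then $F_i(rt_i)\to\infty$ while the other entries of
$F(rt_i)$ stay bounded. Thus $g/F_i\to P^{-1}\be_i$, the right side of
\eqref{quot} tends to $-\tp_{ii}$, and $s_i=0$.

This proves \eqref{local}. Statements (1) and (2) follow from it and
\eqref{balance}. In (3) we have $d_\cE(t_i)=0$, so $\cE$ is a unimodular
constant. Then $w$ is rational, and it is unimodular on $\T$ by
\eqref{id2}. Hence $w$ is a quotient of finite Blaschke products and
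$d_w(t_i)$ is finite. As $D_w(t_i,w_i)=+\infty$, we must have
$w(t_i)\ne w_i$.
\end{proof}

\section{The degenerate case}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $x\in\C^n$ be any nonzero vector with $Px=0$.

\smallskip

{\bf Step 1:} {\em Uniqueness.} Let $w$ be a solution and let
$z\in\rho(w)$. In the space of Section 4, the vector
$\xi=\sum_ix_ik_{t_i}$ is orthogonal to all the $k_{t_j}$. Suppose that
$[k_z,\xi]=x^*F(z)\ne0$. By a choice of $\lambda\in\C$ we can then make
$[k_z+\lambda\xi,k_z+\lambda\xi]$ arbitrarily negative, while the products
$[k_z+\lambda\xi,k_{t_j}]$ do not change. Adjoining such a vector to a
$\kappa$-dimensional negative subspace of the span of the $k_{t_j}$ gives
$\sqm\bK_w>\kappa$, contrary to \eqref{fmi}. So $x^*F\equiv0$, that is,
\[
w(z)\sum_i\frac{\bar x_i\overline{w}_i}{1-\bar t_iz}
=\sum_i\frac{\bar x_i}{1-\bar t_iz}.
\]
The sum on the left is not identically zero, so this determines $w$.

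\smallskip

{\bf Step 2:} {\em Existence.} Define
\begin{equation}\label{bary}
g(z)=\frac{(zI-T)^{-1}x}{E(zI-T)^{-1}x},\qquad w(z)=Cg(z).
\end{equation}
Then $Ng=\left[\begin{smallmatrix}w\\1\end{smallmatrix}\right]$ and
$PTg(z)=zPg(z)$. Hence \eqref{stein} gives
\[
F(z)=Pg(z),\qquad
1-\overline{w(\zeta)}w(z)=(1-\bar\zeta z)\,g(\zeta)^*Pg(z).
\]
So \eqref{cong} holds with $M=0$, and $\sqm\bK_w=\kappa$. By the
Krein--Langer theorem and \eqref{index}, $w$ solves Problem \ref{P3}. The
last display also shows that the rational function $w$ is unimodular on
$\T$. Thus $w=B_1/B_2$, where $B_1$ and $B_2$ are finite Blaschke
products without common zeros, and $\deg w=\deg B_1+\deg B_2$. The claim
about Problem \ref{P2} follows from $m(w)=\kappa-\deg B_2$.

\smallskip

{\bf Step 3:} {\em The degree.} Let $\ell=\rank P$. By Step 1, every
choice of $x$ in \eqref{bary} gives the same $w$. Clearing denominators
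shows that $\deg w$ is less than the number of nonzero entries of $x$.
Any $\ell+1$ columns of $P$ are dependent, so we may take $x$ supported
within any given set of $\ell+1$ indices. This proves \eqref{degree}.

If $\deg w=\ell$, such an $x$ is nonzero at all $\ell+1$ indices, so for
each $i$ we can arrange that $x_i\ne0$. Then $g(z)\to\be_i$ as
$z\to t_i$, whence $w(t_i)=w_i$ and $d_w(t_i)=\be_i^*P\be_i=\gamma_i$. In
particular $m(w)=0$, so $\nu(w)=\kappa$ and $w$ solves Problem \ref{P1}.

Conversely, if $w$ solves Problem \ref{P1}, then $P$ is a limit of
matrices of $K_w$. These have rank at most $\deg B_1+\deg B_2$ by
\eqref{SB}, since the kernel of a finite Blaschke product has rank equal
to its degree. So equality holds in \eqref{degree}.
\end{proof}

\section{Two examples}

{\bf Example 1:} Let $n=1$, $t_1=w_1=1$, $\gamma_1=-1$ and $\mu=-1$. Then
$\kappa=1$, $\tp_{11}=-1$ and $\te_1=\eta_1=1$. The relation
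$w=\bT_\Theta[\cE]$ takes the form
\[
\frac{1+w(z)}{1-w(z)}=\frac{1+\cE(z)}{1-\cE(z)}-\frac{1+z}{1-z}.
\]
For $\sigma\ge0$, choose $\cE\in\cS_0$ so that the first term on the
right equals $\sigma\frac{1+z}{1-z}$. Then $s_1=\sigma^{-1}-1$, and all
the cases of \eqref{local} occur.
\begin{enumerate}
\item If $\sigma=0$, then $w(z)=1/z$, which solves Problem \ref{P1}.
\item If $0<\sigma<1$, then $w$ has one pole, $w(1)=1$ and
$d_w(1)=1/(\sigma-1)<-1$.
\item If $\sigma=1$, then $w\equiv-1$ has no pole and takes the wrong
value at the node.
\item If $\sigma>1$, then $w$ has no pole and $w(1)=1$, but
$d_w(1)=1/(\sigma-1)>-1$.
\end{enumerate}
In each case $\nu(w)+m(w)=1$.

\medskip

{\bf Example 2:} Let $t_1=1$, $t_2=-1$, $w_1=w_2=1$, $\gamma_1=0$ and
$\gamma_2=-1$. (This is an indefinite variant of an example in
\cite[Section 2]{AY}.) Then $P=\operatorname{diag}(0,-1)$ and
$\kappa=\rank P=1$. The function $w\equiv1$ has no poles and misses only
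$t_2$, so it is the unique solution of Problem \ref{P3}. Its degree is
$0$, and the inequality \eqref{degree} is strict.

\end{document}
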